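\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\p}{\mathfrak p}
\newcommand{\OF}{\mathfrak o}
\newcommand{\LL}{\mathfrak L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Highly ramified periods and Shalika models\\ for $p$-adic symmetric spaces}
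\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a symmetric subgroup of Hermitian type in a $p$-adic group $G$, and let $\chi$ be a highly ramified character of $H$. We show that, in bounded depth, the representation induced from $\chi$ is a direct sum of generalized Shalika models. This extends the highly ramified case of the Tunnell--Saito theorem to all ranks, all forms of $G$ and $H$, and all residue characteristics. The isomorphism is explicit, and it yields test vectors for the periods of $\GL_{2n}$ over $\GL_n$ of a quadratic extension.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General results}

Let $F$ be a finite extension of $\mathbb Q_p$, and let $G$ be the group of $F$-points of a connected reductive group whose derived Lie algebra $\g'$ is absolutely simple. Let $H$ be a symmetric subgroup, $\chi$ a smooth character of $H$, and $\pi$ an irreducible smooth representation of $G$. One wants to know the space of periods $\Hom_H(\pi,\chi)$. One also wants {\em test vectors}, meaning explicit vectors on which a given period is nonzero.

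For a maximal torus in $\GL_2(F)$, the first problem was solved by Tunnell \cite{T} and Saito \cite{Sa}. Their answer simplifies when $\chi$ is more ramified than $\pi$: there is a period exactly when $\pi$ has a Whittaker model, and there is none on the quaternion division algebra. The second problem was raised by Gross and Prasad \cite{GP}. We treat both problems for highly ramified $\chi$ in arbitrary rank.

A semisimple $p$-adic group has only finitely many smooth characters. So, apart from twisting by characters of $G$, the question arises only when $\h\cap\g'$ has a center. We therefore assume that $(G,H)$ is of {\em Hermitian type}: $H$ is the centralizer of a semisimple element $z_0\in\g'$ such that $\ad z_0$ has exactly three eigenvalues.

Fix an additive character $\psi$ of $F$ and a nondegenerate invariant symmetric form $B$ on $\g$. In Section \ref{setup} we fix a norm $\|\cdot\|$ on $\g$ and principal congruence subgroups $K_m$, and we define the conductor exponent $c(\chi)$. On a fixed neighborhood of $0$ in $\h$ we have $\chi(\exp a)=\psi(B(X,a))$ for some $X$ in the center of $\h$ (Lemma \ref{lin}). Let $X_1$ be the component of $X$ in $\g'$, write the nonzero eigenvalues of $\ad X_1$ as $\pm\eps^{-1/2}$ with $\eps\in F^\times$, and put $z=2\eps X_1$. Let $\cT$ be a set of representatives for the $H$-conjugacy classes of $\mathfrak{sl}_2$-triples $\tau=(e,h,f)$ in $\g$ with
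\[ e+\eps f=z. \]
This set is finite, and it may be empty. For $\tau\in\cT$ let $C_\tau\subset H$ be the centralizer of $\tau$, and let $N_\tau$ be the exponential of the $2$-eigenspace of $\ad h$. The {\em Shalika subgroup} of $\tau$ and its character are
\begin{equation}\label{shalika}
S_\tau=C_\tau\ltimes N_\tau,\qquad \chi_\tau(c\exp x)=\chi(c)\,\psi(B(f,x)).
\end{equation}
We write $g\cdot x$ for the adjoint action, $\Ind$ for unnormalized smooth induction, and $q$ for the order of the residue field.

\begin{theorem}\label{main}
Let $R>0$. There is a constant $c_0$, independent of $m$ and $\chi$, with the following property. If $m\ge0$ and
\begin{equation}\label{range}
c(\chi)\ge \tfrac32\,m+c_0,
\end{equation}
then there is an isomorphism of modules over the Hecke algebra $\mathcal H(G,K_m)$,
\[ \Phi:\ \bigoplus_{\tau\in\cT}\big(\Ind_{S_\tau}^G\chi_\tau\big)^{K_m}\ \longrightarrow\ \big(\Ind_H^G\chi\big)^{K_m}. \]
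It satisfies $\Phi(\varphi)(g)=\varphi_\tau(g)$ whenever $\tau=(e,h,f)\in\cT$ and
\begin{equation}\label{region}
\|g^{-1}\cdot h\|\le R,\qquad \|g^{-1}\cdot f\|\le Rq^m .
\end{equation}
It restricts to an isomorphism of the compactly induced modules. If $\chi$ is unitary, it preserves $L^2$-norms for suitable invariant measures.
\end{theorem}

In particular, for unitary $\chi$ the two sides have the same Plancherel decomposition at level $K_m$. For periods we obtain the following.

\begin{theorem}\label{periods}
Assume \eqref{range}, and let $\pi$ be any smooth representation of $G$ generated by its $K_m$-fixed vectors. Then
\[ \Ext^i_H(\pi,\chi)\cong\bigoplus_{\tau\in\cT}\Ext^i_{S_\tau}(\pi,\chi_\tau)\qquad\text{for all } i\ge0. \]
If $\ell\in\Hom_H(\pi,\chi)$ corresponds to $(\lambda_\tau)_{\tau\in\cT}$, then $\ell(\pi(g)v)=\lambda_\tau(\pi(g)v)$ for all $v\in\pi^{K_m}$ and all $g$ satisfying \eqref{region}.
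\end{theorem}

The groups $S_\tau$ fall into finitely many conjugacy classes as $\chi$ varies. So a single test vector for a Shalika functional gives, by translation, test vectors for infinitely many $\chi$. Over $\bar F$, the pairs for which $\cT$ can be nonempty are those of tube type:
\[
\begin{array}{c|ccccc}
\g' & \mathfrak{sl}_{2n} & \mathfrak{sp}_{2n} & \mathfrak{so}_{4n} & \mathfrak{so}_{n+2} & \mathfrak e_7\\ \hline
\h\cap\g' & \mathfrak s(\mathfrak{gl}_n\oplus\mathfrak{gl}_n) & \mathfrak{gl}_n & \mathfrak{gl}_{2n} & \mathfrak{so}_2\oplus\mathfrak{so}_n & \mathfrak{gl}_1\oplus\mathfrak e_6\\
\mathrm{Lie}(C_\tau)\cap\g' & \mathfrak{sl}_n & \mathfrak{so}_n & \mathfrak{sp}_{2n} & \mathfrak{so}_{n-1} & \mathfrak f_4
\end{array}
\]

We say nothing about characters outside the range \eqref{range}. We do not compute $c_0$, and we do not claim that the factor $3/2$ is optimal.

\subsection{Linear and symplectic groups}\label{examples}

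Let $\mathcal A$ be a central simple $F$-algebra of degree $2n$. Let $J\in\mathcal A$ have reduced trace zero and $J^2=d\in F^\times$. Put $L=F[J]$, which may be split, and let $H$ be the centralizer of $J$ in $G=\mathcal A^\times$. Let $\Omega$ be a character of $L^\times$, and put $\chi=\Omega\circ\mathrm{Nrd}$ and $\omega=\Omega|_{F^\times}$. Choose $\beta\in F^\times$ such that $\Omega(\exp tJ)=\psi(\beta t)$ for $t$ in a fixed small ideal. We measure the ramification of $\Omega$ by $c(\Omega)=-\mathrm{val}(\beta)$. When it is large, this is the least $c$ such that $\Omega$ is trivial on $\exp(\p^cJ)$.

If $\mathcal A=M_2(\mathcal A')$, we may conjugate so that $J=\left[\begin{smallmatrix}0&1\\ d&0\end{smallmatrix}\right]$. In this case let $\mathrm{Sh}_\omega(\pi)$ be the space of functionals on $\pi$ which transform by
\[ \mat a{}{}a\mat1x{}1\longmapsto\omega(\mathrm{Nrd}\,a)\,\psi(\mathrm{Trd}\,x),\qquad a\in\mathcal A'^{\times},\ x\in\mathcal A' . \]

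\begin{theorem}\label{linear}
There is a constant $c_0$ such that the following hold whenever $\pi$ is irreducible, $\pi^{K_m}\ne0$ and $c(\Omega)\ge\frac32m+c_0$.
\begin{enumerate}
\item If $\mathcal A$ is not of the form $M_2(\mathcal A')$, then $\Hom_H(\pi,\chi)=0$.
\item If $\mathcal A=M_2(\mathcal A')$, there is an isomorphism $\ell\mapsto\lambda$ from $\Hom_H(\pi,\chi)$ onto $\mathrm{Sh}_\omega(\pi)$ with
\[ \ell\Big(\pi\mat{\beta^{-1}}{}{}1 v\Big)=\lambda(v)\qquad\text{for all } v\in\pi^{K_m}. \]
\end{enumerate}
\end{theorem}

For $\GL_{2n}(F)$ this gives a test vector of the kind sought in \cite{GP}: it spans the line fixed by a compact subgroup which depends only on the two conductors.

\begin{corollary}\label{newvector}
Let $\pi$ be an irreducible unitary generic representation of $\GL_{2n}(F)$, with conductor exponent $c(\pi)$ and newvector $v_0$. Suppose that $\omega$ is unramified and $c(\Omega)\ge\frac32c(\pi)+c_0$. Then every nonzero element of $\Hom_{\GL_n(L)}(\pi,\Omega\circ\det)$ is nonzero on
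\[ \pi\mat{\varpi^{c(\Omega)}1_n}{}{}{1_n}v_0 . \]
\end{corollary}

For other groups $\cT$ can have several elements, and one finds relations between different forms of $H$.

\begin{corollary}\label{symplectic}
Let $G=\mathrm{Sp}_{2n}(F)$, let $L/F$ be a quadratic field extension, and let $U^+,U^-\subset G$ be the unitary groups of the two hermitian $L$-spaces of dimension $n$. Let $\mu_0$ and $\mu$ be characters of $F^\times$ and of the norm one group $L^1$, with $\mu_0(-1)=\mu(-1)$. Suppose that $\mu_0\circ\det$ and $\mu\circ\det$ satisfy \eqref{range}. Then for every irreducible $\pi$ with $\pi^{K_m}\neq0$,
\[ \Hom_{\GL_n(F)}(\pi,\mu_0\circ\det)\cong\Hom_{U^+}(\pi,\mu\circ\det)\oplus\Hom_{U^-}(\pi,\mu\circ\det). \]
\end{corollary}

\subsection{Relation to earlier work}

For $\GL_2$, Gross and Prasad \cite{GP} found test vectors when $\pi$ or $\Omega$ is unramified. File, Martin and Pitale \cite{FMP} treated the range $c(\Omega)\ge c(\pi)$, so the case $n=1$ of Corollary \ref{newvector} is theirs, in a better range. Like them, we use that a deep character is additive on its last layers. For minimal supercuspidals they reach $c(\Omega)\ge\lfloor 3c(\pi)/4\rfloor+1$, which is the same ratio of depths as in \eqref{range}.

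For the split subgroup $\GL_n\times\GL_n$ of $\GL_{2n}$, linear and Shalika periods have been related through zeta integrals by Friedberg--Jacquet \cite{FJ}, Jacquet--Rallis \cite{JR} and Chen--Sun \cite{CS}, and through the theta correspondence by Gan \cite{G}. When $L$ is a field, a conjecture of Prasad and Takloo-Bighash \cite{PT} describes the distinguished discrete series in terms of parameters; see \cite{X} for trivial $\Omega$. For general pairs, Wan \cite{W} proposed a multiplicity formula in terms of character germs. Prasad \cite{P} and Gourevitch--Sayag \cite{GS} gave necessary conditions linking periods with Whittaker and generalized Whittaker models. We know of no earlier isomorphism like that of Theorem \ref{main} in higher rank.

The idea of matching the orbits of a compact open subgroup on a variety and on a degeneration of it, compatibly with finitely many Hecke operators, is due to Bezrukavnikov--Kazhdan \cite{BK} and Sakellaridis--Venkatesh \cite{SV}; see also Delorme \cite{D}. There the matching holds only near infinity. Here the character forces every $K_m$-invariant function to be supported in the region where the matching holds, and so it gives an isomorphism.

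\subsection{Outline}

We regard the two sides of Theorem \ref{main} as sections of line bundles on the orbits of $e$ and of $e+\eps f$. Section \ref{setup} sets this up. In Section \ref{support} we show that invariant sections are supported at points which come from triples with $h$ and $f$ bounded. In Section \ref{compare} we compare the two bundles at such points. The element $e$ is not bounded there, so every estimate has to be uniform in $e$. Theorems \ref{main} and \ref{periods} are proved in Section \ref{hecke}, and the results of Section \ref{examples} in Section \ref{classical}.

\section{Local setup}\label{setup}

Let $\OF$ be the ring of integers of $F$ and $\p=\varpi\OF$ its maximal ideal. We take $\psi$ trivial on $\OF$ and nontrivial on $\p^{-1}$. Centralizers are written $G^x$ and $\g^x$, and centers are written $\z(\cdot)$.

Let $E$ be the field generated over $F$ by the eigenvalues of $\ad z_0$, so $[E:F]\le2$. Fix a multiple $h_H\in\g'_E$ of $z_0$ with eigenvalues $0,\pm2$. Over $E$, the algebra $\h$ is a Levi factor of a maximal parabolic subalgebra. Hence $\z(\h)=\z(\g)\oplus Fz_0$.

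\subsection{The exponential map}

Fix an algebraic embedding $G\subset\GL_\nu(F)$, and let $\|\cdot\|$ be the maximum norm on $M_\nu(E)$. Fix $0<\rho\le|p|^2$, small enough for Lemma \ref{lin}. Let $\mathfrak u$ be the set of $x\in\g$ whose matrix eigenvalues all have absolute value at most $\rho$. This set is $G$-invariant, and $\exp$ converges on it. On the ball $\|x\|\le\rho$, the map $\exp$ is an isometry onto $\{g\in G:\|g-1\|\le\rho\}$. Both $\exp$ and its inverse respect algebraic subgroups and their Lie algebras.

Implied constants may depend on $G$, $H$ and the choices fixed in this section, and in Sections \ref{compare} and \ref{hecke} also on $R$. They never depend on $m$ or $\chi$. A quantity is {\em small} if it is less than a suitable positive constant of this kind.

\begin{lemma}\label{explemma}
Let $x,y\in\g$, with $x$ nilpotent, $\|x\|\ll1$ and $\|y-x\|$ small. Then $y\in\mathfrak u$ and $\|\exp(x)\exp(-y)-1\|\ll\|y-x\|$.
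\end{lemma}

\begin{proof}
Conjugate $x$ to a strictly upper triangular matrix by an element of $\GL_\nu(\OF)$, and then conjugate by a fixed diagonal matrix. This gives $\gamma\in\GL_\nu(F)$ with $\|\gamma^{\pm1}\|\ll1$ and $\|\gamma x\gamma^{-1}\|\le\rho$. Then $\|\gamma y\gamma^{-1}\|\le\rho$ as well, and $\exp$ is an isometry on the ball of radius $\rho$ in $M_\nu(F)$.
\end{proof}

\subsection{Congruence subgroups}

Let $\LL\subset\g$ be a sufficiently small multiple of the Moy--Prasad lattice at a special vertex, contained in the ball of radius $\rho$. For $m\ge0$ put $K_m=\exp(\varpi^m\LL)$. These groups are normal in the corresponding special maximal compact subgroup $K_{\max}$, and they have Iwahori factorizations. We use two consequences, both due to Bernstein.
\begin{itemize}
\item[(K1)] The smooth representations generated by their $K_m$-fixed vectors form a direct factor of the category of smooth representations of $G$. The functor $V\mapsto V^{K_m}$ is an equivalence from this factor to the category of $\mathcal H(G,K_m)$-modules \cite[Corollaire 3.9]{BD}.
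\item[(K2)] There is a compact set $\Sigma\subset G$, independent of $m$, such that the double cosets $K_mgK_m$ with $g\in\Sigma$ generate $\mathcal H(G,K_m)$.
\end{itemize}
To see (K2), write $G=K_{\max}M^+K_{\max}$, where $M^+$ is the dominant monoid in a minimal Levi subgroup. This monoid is generated by a compact set, and $K_maK_mbK_m=K_mabK_m$ for $a,b\in M^+$.

From now on put $K=K_m$ and $Q=q^m$. The group $K$ preserves $\|\cdot\|$, and it contains every $g\in G$ for which $Q\|g-1\|$ is small.

\subsection{The character}

\begin{lemma}\label{lin}
If $\rho$ is small enough, then for every smooth character $\chi$ of $H$ there is $X\in\z(\h)$ such that $\chi(\exp a)=\psi(B(X,a))$ for all $a\in\h\cap\mathfrak u$.
\end{lemma}

\begin{proof}
Write $a=a_0+a_1$ with $a_0\in\z(\h)$ and $a_1\in[\h,\h]$. On each irreducible $\h$-summand of $\bar F^\nu$, the element $a_0$ acts by the mean of the eigenvalues of $a$. So the eigenvalues of $a_0$ and $a_1$ have absolute value at most $\rho'=\rho/|\nu!|$.

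The group of $F$-points of the derived group of $H$ has finitely many smooth characters. Let the integer $r\geq1$ kill all of them. If $\rho'\le|rp^2|$, then $\exp a_1=\exp(a_1/r)^r$ lies in the kernel of $\chi$.

The elements of $\z(\h)$ whose eigenvalues have absolute value at most $\rho'$ form a lattice, on which $\chi\circ\exp$ is an additive character. Since $B$ is nondegenerate on $\z(\h)$, this character is $\psi(B(X,\cdot))$ for some $X\in\z(\h)$. Finally $B(X,a_1)=0$.
\end{proof}

Fix any such $X$, and write $X=X_0+X_1$ with $X_0\in\z(\g)$ and $X_1\in Fz_0$. Let $c(\chi)$ be the least $c\ge0$ such that $\chi$ is trivial on $\exp(Fz_0\cap\varpi^c\LL)$. We assume $c(\chi)>0$, so that $\|X_1\|\asymp q^{c(\chi)}$. Define $s\in E^\times$ by $X_1=h_H/2s$. In the notation of the introduction,
\[ \eps=s^2,\qquad z=sh_H,\qquad |\eps|\asymp q^{-2c(\chi)} . \]
Thus \eqref{range} with $c_0$ large says that $|\eps|Q^3$ is small.

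The center $Z$ of $G$ lies in $H$ and in every $C_\tau$. If $\chi$ is nontrivial on $Z\cap K$, both sides in Theorem \ref{main} vanish. So we assume that it is trivial there, which gives
\begin{equation}\label{X0}
\|X_0\|\ll Q .
\end{equation}

\subsection{Triples}

A triple $\tau=(e,h,f)$ satisfies $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. Direct calculation gives
\begin{equation}\label{conj}
\exp(-e/2s)\cdot sh=e+sh,\qquad \exp(\pm sf)\cdot(e\pm sh)=e+\eps f .
\end{equation}
Let $Y$ be the set of triples in $\g$ with $e+\eps f\in G\cdot z$. Then $\cT$ is a set of representatives for the $G$-orbits on $Y$. For $\tau\in Y$, the element $h$ is conjugate to $h_H$ over $E$, by \eqref{conj}. So $\ad h$ defines a grading $\g=\g(-2)\oplus\g(0)\oplus\g(2)$. The projections onto the summands are fixed polynomials in $\ad h$, so they are bounded when $h$ is.

We will use the following standard facts; see \cite{Ko}, \cite[Chapter 3]{CM} and \cite[\S7.4]{Sl}.
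\begin{itemize}
\item[(T1)] There are finitely many $G$-conjugacy classes of triples in $\g$.
\item[(T2)] For $\tau\in Y$ we have $G^e=C_\tau\ltimes N_\tau$, and this group is unimodular. The group $N_\tau=\exp\g(2)$ acts transitively on the triples with first entry $e$.
\item[(T3)] Over $\bar F$, triples with conjugate middle entries are conjugate. The only $\bar F$-conjugate of $e$ in the slice $e+\g^f$ is $e$ itself.
\item[(T4)] (Graded Jacobson--Morozov.) In a $\mathbb Z$-graded semisimple Lie algebra of characteristic zero, every nonzero element of degree $2$ is the first entry of a triple with degrees $2,0,-2$.
\end{itemize}

For $x\in\g(2)$ put $\bar x=-\frac12[f,[f,x]]\in\g(-2)$. The next lemma holds equally over $E$.

\begin{lemma}\label{cent}
Let $\tau\in Y$ and $w=e+\eps f$.
\begin{enumerate}
\item The map $L_\tau(c+x)=c+x+\eps\bar x$, for $c\in\mathrm{Lie}(C_\tau)$ and $x\in\g(2)$, is a linear isomorphism $\g^e\to\g^w$.
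\item For $a\in\g^w$ we have $B(w/2\eps,a)=B(f,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $x$ is a highest weight vector of weight $2$, we have $[e,\bar x]=-[f,x]$. Hence $[w,x+\eps\bar x]=0$. The map $L_\tau$ is injective, and both centralizers have the dimension of $\g(0)$. This proves the first part. For the second, $w/2\eps-f=[h,w]/4\eps$ is orthogonal to $\g^w$.
\end{proof}

\subsection{Two line bundles}

Define $p_0(\tau)=e$ and $p_1(\tau)=e+\eps f$. Put $\cO_0=p_0(Y)$ and $\cO_1=G\cdot z$. By (T2), the set $\cO_0$ is the disjoint union of the orbits $G/S_\tau$ with $\tau\in\cT$.

For $w\in\cO_1$, let $\chi_w$ be the character of $G^w$ obtained from $\chi$ by conjugation. Since $\mathfrak u$ is invariant,
\begin{equation}\label{chiw}
\chi_w(\exp a)=\psi\big(B(X_0+w/2\eps,\,a)\big)\qquad\text{for } a\in\g^w\cap\mathfrak u .
\end{equation}
For $e\in\cO_0$, let $\chi_e$ be the character of $G^e$ obtained by conjugation from \eqref{shalika}. Then for every $\tau=(e,h,f)\in Y$,
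\[ \chi_e(c\exp x)=\chi_{p_1(\tau)}(c)\,\psi(B(f,x))\qquad\text{for } c\in C_\tau,\ x\in\g(2). \]

Let $\cL_i$ be the $G$-equivariant line bundle on $\cO_i$ on whose fibers the stabilizers act by these characters, and let $V_i$ be its space of $K$-invariant sections. Identify the fibers at $z$ and at the points $p_0(\tau)$, $\tau\in\cT$, with $\mathbb C$. A section $\varphi$ and one of these base points $x$ give the function $g\mapsto g\,\varphi(g^{-1}\cdot x)$ on $G$. In this way $V_0$ and $V_1$ are the source and the target in Theorem \ref{main}.

For $\tau\in Y$, the two characters agree on the stabilizer $C_\tau$. So there are unique isomorphisms of fibers
\[ \iota_\tau:\cL_{0,\,p_0(\tau)}\to\cL_{1,\,p_1(\tau)}\quad(\tau\in Y),\qquad\text{with}\quad \iota_{g\cdot\tau}=g\,\iota_\tau\,g^{-1}, \]
which are the identity of $\mathbb C$ for $\tau\in\cT$. They are unitary if $\chi$ is. Finally put
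\[ Y(R)=\{(e,h,f)\in Y:\ \|h\|\le R,\ \|f\|\le RQ\}. \]
This set is stable under $K$.

\section{Supports of invariant sections}\label{support}

\begin{proposition}\label{supp}
There is a constant $R_0$ such that, if $|\eps|Q^2$ is small, every element of $V_i$ is supported in $p_i(Y(R_0))$, for $i=0,1$.
\end{proposition}

If a $K$-invariant section is nonzero at a point $x$, then $\chi_x$ is trivial on $G^x\cap K$. This is all that we use.

\subsection{The nilpotent orbits}

Let $\tau=(e,h,f)\in Y$, and suppose that $\chi_e$ is trivial on $G^e\cap K$. By (T1), $h=g\cdot h_0$ with $h_0$ in a fixed finite set. The quotient of $G$ by the parabolic subgroup attached to $h_0$ is compact. So we can write $g=\kappa ul$, where $\kappa$ lies in a fixed compact set, $u$ lies in the unipotent radical, and $l$ centralizes $h_0$. The element $\kappa u^{-1}\kappa^{-1}\in N_\tau$ fixes $e$ and moves $h$ to $\kappa\cdot h_0$. We may therefore assume that $\|h\|\ll1$.

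Triviality on $N_\tau\cap K$ says that $B(f,\cdot)$ maps $\g(2)\cap\varpi^m\LL$ into $\OF$. This functional factors through the projection $\g\to\g(2)$, which is bounded. Hence $\|f\|\ll Q$, and the case $i=0$ follows.

\subsection{The semisimple orbit}

Let $w\in\cO_1$, and suppose that $\chi_w$ is trivial on $G^w\cap K$. By \eqref{chiw}, the functional $B(X_0+w/2\eps,\cdot)$ maps $\g^w\cap\varpi^m\LL$ into $\OF$. This lattice is a direct summand of $\varpi^m\LL$, so the restricted functional has an $\OF$-valued extension to $\varpi^m\LL$. Using \eqref{X0}, we obtain
\begin{equation}\label{xi}
\xi\in w/2\eps+(\g^w)^\perp\qquad\text{with}\quad\|\xi\|\ll Q .
\end{equation}
Here $(\g^w)^\perp=[w,\g]$. We first construct a triple over $E$, and then descend it to $F$. Let $\n_w\subset\g_E$ be the $2$-eigenspace of $\ad(w/s)$.

\begin{lemma}\label{overE}
Let $h\in w/s+\n_w$ satisfy $\|h\|\ll1$, and put $e=w-sh$. If $|s|Q$ is small, then $e$ and $h$ are part of a triple $(e,h,f)$ in $\g_E$ with $\|f\|\ll Q$.
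\end{lemma}

\begin{proof}
Put $u=\exp(-e/2s)$, so that $w=u\cdot sh$. Grade $\g_E$ by $\ad h$; then $\g_E(2)=\n_w$. By \eqref{xi},
\[ u^{-1}\cdot\xi=f_0+h/2s+y\qquad\text{with } f_0\in\g_E(-2),\ y\in\g_E(2). \]
So the components of $\xi$ of degrees $-2$ and $0$ are $f_0$ and $r/2s$, where $r=h-[e,f_0]$. Since $h$ is bounded,
\[ \|f_0\|\ll Q,\qquad \|r\|\ll|s|Q . \]

By (T4) there is a triple $(e,h',f)$ with $h'\in\g_E(0)$ and $f\in\g_E(-2)$; if $e=0$, take $h'=f=0$. We claim that $\zeta=h-h'$ is zero. It commutes with $e$ and $h$. As $(\ad e)^3=0$, the eigenvalues of $\ad h'$ are integers in $[-2,2]$. So $\ad\zeta$ is semisimple with integer eigenvalues in $[-4,4]$, and those on $\g_E(-2)$ are at most $0$. It follows that $r$ lies in the sum of the eigenspaces of $\ad\zeta$ with eigenvalue at most $0$.

Thus $\ad r$ preserves the increasing filtration defined by $\ad\zeta$. Computing on the graded pieces, we see that $\mathrm{tr}(\ad\zeta\circ\ad r)$ is an integer combination of eigenvalues of $\ad r$. Its absolute value is therefore at most $\|r\|$. On the other hand, $r-\zeta=[e,f-f_0]$ is orthogonal to $\zeta$ for the Killing form, so
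\[ \mathrm{tr}(\ad\zeta\circ\ad r)=\mathrm{tr}\big((\ad\zeta)^2\big). \]
The right side is an integer between $0$ and $16\dim\g$. Since $\|r\|$ is small, it is $0$. Hence $\ad\zeta=0$, and $\zeta=0$ because $\zeta\in\g'_E$.

Now $h=[e,f]$ and $[f_0,f]=0$, so
\[ 2f_0=[f_0,[e,f]]=[[f_0,e],f]=[r-h,f]=2f+[r,f]. \]
As $\|r\|$ is small, this gives $\|f\|=\|f_0\|\ll Q$.
\end{proof}

An element $h$ as in the lemma exists: apply the compactness argument of the nilpotent case over $E$ to $w/s\in G\cdot h_H$. By \eqref{conj}, the triple
\begin{equation}\label{tauw}
\tau=\exp(-sf)\cdot(e,h,f)=(w-\eps f,\ h-2sf,\ f)
\end{equation}
has $p_1(\tau)=w$, and it satisfies the required bounds. Its middle entry has the same $(-2)$-eigenspace as $h$. This proves Proposition \ref{supp} when $E=F$. Otherwise let $\sigma$ generate $\mathrm{Gal}(E/F)$, so that $\sigma s=-s$. The next lemma completes the proof.

\begin{lemma}
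If $|s|Q$ is small, then $h$ in Lemma \ref{overE} can be chosen so that the triple \eqref{tauw} is defined over $F$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of $G(E)$-conjugates of $\n_w$. It is a compact subset of a Grassmannian, and it depends only on $(G,H)$. Call two members of $\mathcal P$ opposite if they are the nilradicals of opposite parabolic subalgebras.

First take any $h$ as in Lemma \ref{overE}. By \eqref{conj} we have $w=\exp(-2sf)\cdot(e-sh)$. So the $(-2s)$-eigenspace of $\ad w$ is
\[ \sigma\n_w=\exp(-2sf)\cdot\n_w,\qquad\text{where }\|\exp(-2sf)-1\|\ll|s|Q . \]
This has two consequences. The first is that members of $\mathcal P$ have opposites in $\mathcal P$. The second is that some $\bar\n\in\mathcal P$ is $\sigma$-stable. Indeed, otherwise compactness would give $\delta>0$, depending only on $(G,H)$, such that $\sigma\n\ne g\cdot\n$ for all $\n\in\mathcal P$ and all $g\in G(E)$ with $\|g-1\|<\delta$.

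For $\n\in\mathcal P$, the condition that $g\cdot\bar\n$ be opposite to $\n$ is a nonempty Zariski open condition on $g$. So it holds for some $F$-rational $g$. An opposite pair determines the element of $\g_E'$ which acts by $2$ on the first space and by $-2$ on the second, and this element depends continuously on the pair. By compactness, every $\n\in\mathcal P$ has a $\sigma$-stable opposite for which this element has norm $\ll1$. Take $h$ to be such an element for $\n_w$. It lies in $w/s+\n_w$, so Lemma \ref{overE} applies to it.

For this choice, let $\tau$ be the triple \eqref{tauw}, and grade $\g_E$ by $\tau$. The triples $\tau$ and $\sigma\tau$ have the same image $w$ under $p_1$ and the same $(-2)$-eigenspace. So their middle entries differ by some $b\in\g_E(-2)$. The middle entry of each is the bracket of $w$ with the last entry, so $b$ is orthogonal to $\g^w_E$. By Lemma \ref{cent}, for all $x\in\g_E(2)$ we have
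\[ B(b,x)=B(b,x+\eps\bar x)=0 . \]
Hence $b=0$. The other two entries are determined by the graded components of $w$, so $\sigma\tau=\tau$.
\end{proof}

\section{Comparison of the two bundles}\label{compare}

In this section we fix $R$. We begin with a form of Hensel's lemma in which the size of $e$ does not appear.

\begin{lemma}\label{hensel}
Let $(e,h,f)\in Y(R)$ and $e'\in\cO_0$, and suppose that $\delta=Q\|e'-e\|$ is small. Then $e'=k\cdot e$ for some $k\in G$ with $\|k-1\|\ll\delta$.
\end{lemma}

\begin{proof}
Write $e'=e+y_2+y_0+y_{-2}$ with $y_j\in\g(j)$, so that $\|y_j\|\ll\delta/Q$. Put $a=\frac12[f,y_2]\in\g(0)$. Then $[a,e]=-y_2$ and $\|a\|\ll Q\|y_2\|\ll\delta$. Therefore
\[ \exp(a)\cdot(e+y_2)=e+\sum_{j\ge1}\Big(\frac1{j!}-\frac1{(j+1)!}\Big)(\ad a)^jy_2 . \]
The sum lies in $\g(2)$ and has norm $\ll\|a\|\,\|y_2\|$, hence at most $\frac12\|y_2\|$. Repeating this step and passing to the limit, we find $l\in G^h$ with $\|l-1\|\ll\delta$ and $l\cdot(e+y_2)=e$. Thus
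\[ l\cdot e'=e+y_0'+y_{-2}',\qquad y_j'\in\g(j),\quad\|y_0'\|\ll\delta/Q . \]

Write $y_0'=[b,e]+c$ with $b\in\g(-2)$ and $c\in\g(0)\cap\g^f$. Then $[f,y_0']=-2b$, so $\|b\|\ll\delta$. The element $\exp(-b)\,l\cdot e'$ lies in $e+\g^f$. By (T3), all elements of $\cO_0$ are conjugate over $\bar F$, and so this element equals $e$. Take $k=l^{-1}\exp(b)$.
\end{proof}

\begin{proposition}\label{comp}
Suppose that $|\eps|Q^3$ is small, and let $\tau,\tau'\in Y(R)$.
\begin{enumerate}
\item If $p_0(\tau)=p_0(\tau')$, there is $k\in K$ which maps $p_1(\tau)$ to $p_1(\tau')$ and acts on the fiber of $\cL_1$ as $\iota_{\tau'}\iota_\tau^{-1}$.
\item If $p_1(\tau)=p_1(\tau')$, there is $k\in K$ which maps $p_0(\tau)$ to $p_0(\tau')$ and acts on the fiber of $\cL_0$ as $\iota_{\tau'}^{-1}\iota_\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\tau=(e,h,f)$, $\tau'=(e',h',f')$ and $w=e+\eps f$. In both parts we will find $k$ with $\|k-1\|\ll|\eps|Q^2$, which implies $k\in K$.

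Suppose $e=e'$. By (T2), $\tau'=u\cdot\tau$ with $u=\exp x$ and $x\in\g(2)$. Since $h'=h-2x$, we have $\|x\|\ll1$, and so $\|\bar x\|\ll Q^2$. Put $y=x+\eps\bar x\in\g^w$. By Lemma \ref{explemma}, $y\in\mathfrak u$, and the element $k=u\exp(-y)$ satisfies $\|k-1\|\ll|\eps|Q^2$. Clearly $k\cdot w=u\cdot w=p_1(\tau')$. By \eqref{chiw} and Lemma \ref{cent},
\[ \chi_w(\exp y)=\psi(B(X_0+f,y))=\psi(B(f,x))=\chi_e(u). \]
Hence
\[ \iota_{\tau'}=u\,\iota_\tau\,u^{-1}=\chi_e(u)^{-1}\chi_w(\exp y)\,k\,\iota_\tau=k\,\iota_\tau , \]
which proves the first part.

Now suppose $e+\eps f=e'+\eps f'$. Then $\|e'-e\|\ll|\eps|Q$, so Lemma \ref{hensel} gives $k$ with $k\cdot e=e'$ and $\|k-1\|\ll|\eps|Q^2$. The triples $k\cdot\tau$ and $\tau'$ lie in $Y(R)$ and have the same first entry. By the first part there is $k_1$ with
\[ \|k_1-1\|\ll|\eps|Q^2,\qquad k_1k\cdot w=w,\qquad \iota_{\tau'}=k_1\,\iota_{k\cdot\tau}=k_1k\,\iota_\tau\,k^{-1}. \]
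Write $k_1k=\exp a$, where $a\in\g^w$ and $\|a\|\ll|\eps|Q^2$. By \eqref{X0} we have $|B(X_0+f,a)|\ll|\eps|Q^3$. So \eqref{chiw} and Lemma \ref{cent} give $\chi_w(k_1k)=1$. Therefore $\iota_{\tau'}=\iota_\tau k^{-1}$, as required.
\end{proof}

\section{The isomorphism of Hecke modules}\label{hecke}

\noindent{\bf Proof of Theorem \ref{main}:}
We may enlarge $R$ so that $R\ge R_0$. With $\Sigma$ as in (K2), choose $R_1\ge R$, independent of $m$ and $\chi$, such that $g^{-1}\cdot Y(R)\subset Y(R_1)$ for all $g\in K\Sigma K$. Take $c_0$ so large that Proposition \ref{supp} applies, and that Proposition \ref{comp} applies with $R_1$.

For $\varphi\in V_0$ define
\begin{equation}\label{Phi}
(\Phi\varphi)(p_1(\tau))=\iota_\tau\,\varphi(p_0(\tau))\qquad\text{for }\tau\in Y(R_1),
\end{equation}
and let $\Phi\varphi$ vanish outside $p_1(Y(R_1))$. This is well defined by the second part of Proposition \ref{comp}. It is $K$-invariant because $Y(R_1)$ is $K$-stable and $\iota$ is equivariant. By the first part of Proposition \ref{comp}, the maps $\iota_\tau^{-1}$ define a map $V_1\to V_0$ in the same way. By Proposition \ref{supp}, these two maps are inverse to each other. For $\tau\in\cT$, equation \eqref{Phi} at $g^{-1}\cdot\tau$ is the identity $\Phi(\varphi)(g)=\varphi_\tau(g)$ of the theorem.

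Next let $\tau\in Y(R)$ and $g\in K\Sigma K$. Since $g^{-1}\cdot\tau\in Y(R_1)$,
\[ (g\Phi\varphi)(p_1(\tau))=g\,\iota_{g^{-1}\cdot\tau}\,\varphi(p_0(g^{-1}\cdot\tau))=\iota_\tau\,(g\varphi)(p_0(\tau)). \]
Let $T$ be the Hecke operator of a double coset in $K\Sigma K$. Integrating over that double coset shows that $T\Phi\varphi$ and $\Phi T\varphi$ agree on $p_1(Y(R))$. Both lie in $V_1$, so they are equal by Proposition \ref{supp}. By (K2), $\Phi$ is a map of $\mathcal H(G,K)$-modules.

By Proposition \ref{comp}, the rule $K\cdot p_0(\tau)\leftrightarrow K\cdot p_1(\tau)$ is a bijection between the $K$-orbits in $p_0(Y(R_1))$ and those in $p_1(Y(R_1))$. So $\varphi$ is supported on finitely many $K$-orbits if and only if $\Phi\varphi$ is. This is the assertion about compact induction.

Finally suppose that $\chi$ is unitary. It is enough to choose invariant measures for which corresponding $K$-orbits have equal volume. Fix Haar measures on $G$ and $\h$. Transport the second to each $\g^w$ by conjugation, and from there to each $\g^e$ by the map $L_\tau$ of Lemma \ref{cent}. No choice affects the result, by (T2) and the unimodularity of $H$. This fixes Haar measures on all stabilizers, and hence invariant measures on $\cO_0$ and $\cO_1$, with
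\[ \mathrm{vol}(K\cdot x)=\mathrm{vol}(K)\big/\mathrm{vol}(\g^x\cap\varpi^m\LL). \]
For $\tau\in Y(R_1)$ and $a\in\g^e$ we have $\|L_\tau a-a\|\ll|\eps|Q^2\|a\|$. So for $c_0$ large, $L_\tau$ maps $\g^e\cap\varpi^m\LL$ onto $\g^w\cap\varpi^m\LL$, and the two volumes agree. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{periods}:}
Smooth induction from a closed subgroup is exact and right adjoint to restriction. Together with (K1), this gives
\[ \Ext^i_H(\pi,\chi)\cong\Ext^i_G(\pi,\Ind_H^G\chi)\cong\Ext^i_{\mathcal H(G,K)}\big(\pi^K,(\Ind_H^G\chi)^K\big). \]
The same holds for each $(S_\tau,\chi_\tau)$, so the first assertion follows from Theorem \ref{main}. For $i=0$, a functional $\ell$ corresponds to the map which sends $v\in\pi^K$ to the function $g\mapsto\ell(\pi(g)v)$. The second assertion is therefore the identity $\Phi(\varphi)(g)=\varphi_\tau(g)$. \qed

\section{Linear and symplectic groups}\label{classical}

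\noindent{\bf Proof of Theorem \ref{linear}:}
Take $B(x,y)=\mathrm{Trd}(xy)$. Let $a\in\h\cap\mathfrak u$, and write its reduced trace over $L$ as $t_0+tJ$. Then $B(J,a)=2dt$, and for $\rho$ small we have $\chi(\exp a)=\Omega(\exp t_0)\,\psi(\beta t)$. So we may take
\begin{equation}\label{data}
X_1=\frac{\beta J}{2d},\qquad \eps=\frac d{\beta^2},\qquad z=\frac J\beta .
\end{equation}
In particular $c(\chi)=c(\Omega)+O(1)$.

Let $(e,h,f)$ be a triple with $e+\eps f=z$. Since $z^2=\eps$, equation \eqref{conj} gives $h^2=1$. So over $\bar F$ the simple $\mathcal A$-module is a sum of two-dimensional representations of the triple, and the triple generates a unital subalgebra $M_2(F)\subset\mathcal A$. Hence $\cT$ is empty unless $\mathcal A=M_2(\mathcal A')$. With Theorem \ref{periods}, this proves the first part.

Let $\mathcal A=M_2(\mathcal A')$. By the Skolem--Noether theorem any two such triples are conjugate, and a conjugating element fixes $z$. So $\cT$ has at most one element. Put
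\[ \tau_0=\Big(\mat0100,\mat100{-1},\mat0010\Big),\qquad g=\mat{\beta^{-1}}{}{}1 . \]
By \eqref{data}, the triple $\tau=g\cdot\tau_0$ has $p_1(\tau)=z$, so we may take $\cT=\{\tau\}$. The group $C_\tau$ is the diagonal copy of $\mathcal A'^\times$, on which $\chi$ is $\omega\circ\mathrm{Nrd}$. Hence $\lambda_\tau\mapsto\lambda_\tau\circ\pi(g)$ identifies $\Hom_{S_\tau}(\pi,\chi_\tau)$ with $\mathrm{Sh}_\omega(\pi)$. Since $g^{-1}\cdot\tau=\tau_0$, condition \eqref{region} holds with a fixed $R$. The second part now follows from Theorem \ref{periods}. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{newvector}:}
We use the theorem of Grobner and Matringe \cite{GM}: if $\pi$ is an irreducible unitary generic representation of $\GL_{2n}(F)$, $\psi$ has conductor $\OF$ and $\omega$ is unramified, then every nonzero $\lambda\in\mathrm{Sh}_\omega(\pi)$ satisfies $\lambda(v_0)\ne0$.

The vector $v_0$ is fixed by the matrices in $\GL_{2n}(\OF)$ whose last row is congruent to $(0,\dots,0,1)$ modulo $\p^{c(\pi)}$. With the standard embedding of $G$, this group contains $K_{c(\pi)}$, so Theorem \ref{linear} applies to $v=v_0$ with $m=c(\pi)$. The group also contains $\mathrm{diag}(u1_n,1_n)$ for $u\in\OF^\times$, so we may replace $\beta^{-1}$ by $\varpi^{c(\Omega)}$. \qed

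\medskip
\noindent{\bf Proof of Corollary \ref{symplectic}:}
Take $B$ to be the trace form, and let $d\in F^\times$. If $L=F(\sqrt d)$, an element $J\in\mathfrak{sp}_{2n}(F)$ with $J^2=d$ is the same as a hermitian $L$-structure on the symplectic space. So there are two conjugacy classes of such elements, with centralizers $U^+$ and $U^-$. If $d=1$, such an element is a pair of complementary Lagrangians, and there is one class, with centralizer $\GL_n(F)$. In each case \eqref{data} holds, where $\beta$ is determined by $\mu$ or $\mu_0$ and does not depend on the class of $J$.

The triples with $h^2=1$ are classified up to conjugacy by the nondegenerate quadratic spaces $W$ of dimension $n$, and the centralizer of the triple $\tau_W$ is $\mathrm O(W)$. For each of them $\beta(e+\eps f)$ has square $d$. So for fixed $d$, each $\tau_W$ is conjugate to a member of $\cT$ for exactly one class of $J$. The determinant of $H$ restricts to the determinant $\mathrm O(W)\to\{\pm1\}$. The characters $\chi_{\tau_W}$ therefore depend only on $\mu(-1)=\mu_0(-1)$. By Theorem \ref{periods}, both sides of the corollary are isomorphic to $\bigoplus_W\Hom_{S_{\tau_W}}(\pi,\chi_{\tau_W})$. \qed

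\end{document}
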